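\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cI}{{\cal I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE The generalized sine-kernel determinant on the real axis\\[4pt]
as a convergent sum over contours}

\vspace{1cm}
\parbox{13cm}{\small Slavnov expanded the Fredholm determinant of the
generalized sine kernel, for large $x$ and small coupling $\gamma$, in a
sum over contours. We prove that for a weight meromorphic in the plane the
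complete sum converges to the determinant for every $x>0$. The growth of
the weight is arbitrary, and $\gamma$ is any complex number outside a set
of Hausdorff dimension at most one. This bound is sharp. For weights of
subexponential characteristic that decay in a sector around the real axis,
the convergence is absolute outside a set of dimension zero. For even
weights of this class we give a necessary and sufficient condition.}

\vspace{20pt}
Keywords: Fredholm determinant, Wiener--Hopf operator, meromorphic function
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction\label{S-intro}}

A number of temperature correlation functions of one-dimensional quantum
models are Fredholm determinants of operators $I+\gamma V$ acting on $\RR$.
Here $\gamma$ is a complex number and $V$ is the generalized sine kernel
\begin{equation}\label{GSK}
 V(\lambda,\mu)=\frac{\sqrt{F(\lambda)F(\mu)}}{2\pi i(\lambda-\mu)}
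 \bigl[e_+(\lambda)e_-(\mu)-e_-(\lambda)e_+(\mu)\bigr],\qquad
 e_\pm(\lambda)=e^{\pm(ix\lambda+g(\lambda))/2}.
\end{equation}
For $g=0$ one obtains the determinant of the Wiener--Hopf operator with
symbol $1+\gamma F$, truncated to an interval of length $x$. Its leading
behavior at large $x$ is given by the Akhiezer--Kac formula, which was
extended to $g\ne0$ in \cite{KKMST}.

The exponentially small corrections were found by Slavnov \cite{Sla}. For
$F$ meromorphic in a strip $|\Im\lambda|<a$ and $\gamma$ small he obtained
\begin{equation}\label{Slav}
 {\det}_{\RR}(I+\gamma V)=\sum_{\cC}e^{\cA_\cC}\bigl(1+O(e^{-ax})\bigr),
 \qquad x\to\infty .
\end{equation}
The sum runs over deformations $\cC$ of the real axis across zeros of
$1+\gamma F$, and $\cA_\cC$ is the Akhiezer--Kac functional evaluated on
$\cC$. Each term is a pure exponential in $x$. In applications the
exponents are the inverse correlation lengths, see \cite{KMS}.

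Formula \eqref{Slav} has since been extended in two directions. Gamayun and
Zhuravlev \cite{GZ} considered closed contours and symbols with any winding
number. For a weight meromorphic on the Riemann sphere their sum over
contours is exact. Exact finite sums for rational symbols go back to Day
\cite{Day} in the Toeplitz case and to B\"ottcher \cite{Bot89} in the
Wiener--Hopf case (see also \cite{GM}). G\"ohmann, Kozlowski and Minin
\cite[Theorem 3]{GKM} studied a more general kernel on $\RR$ and allowed
real zeros of the symbol. Their remainder is $O(e^{-mx})$ with some $m>0$.
There are also exact identities of the Borodin--Okounkov type
\cite{BO,BC,Bot13,Buf}, in which the correction to the leading term is
another Fredholm determinant.

The weights that occur in applications are transcendental meromorphic
functions. The symbol then has infinitely many zeros, and widening the
strip turns \eqref{Slav} into an infinite asymptotic series. As far as we
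know, it has not been established when this series converges, or when its
sum is the determinant. The second property does not follow from the first.
An asymptotic series does not see terms smaller than every exponential, and
we shall find that in the impenetrable Bose gas at $\gamma=-1$ the series
converges to a wrong value.

In this paper we show that such failures are exceptional for \emph{every}
meromorphic weight. For $g=0$ the result is as follows. If $F$ decays along
the real axis and continues meromorphically to $\CC$, then for almost every
$\gamma\in\CC$ formula \eqref{Slav} holds for all $x>0$ with no remainder.
Nothing is assumed about the growth of $F$, its poles, the winding number,
or the real zeros of the symbol. We find the largest possible Hausdorff
dimension of the exceptional set, and the growth of $F$ at which absolute
convergence is lost. The main step is to average over $\gamma$ the
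remainder in Cauchy's method of partial fractions. This device is modeled
on the classical proof that the deficient values of a meromorphic function
have zero capacity \cite{Nev}.

The theorems are stated in section~\ref{S-res}.
Sections~\ref{S-exact} and \ref{S-sum} express the determinant and the
partial sums of the series through one functional of a pair of measures.
Sections~\ref{S-main}--\ref{S-sharp} contain the proofs of the theorems. In
section~\ref{S-ex} we return to the two models considered in \cite{Sla}.

\section{Notations and main theorems\label{S-res}}

Throughout the paper $F\not\equiv0$, $\gamma\ne0$, and
\[
 E=e^{ix\lambda+g},\qquad \phi=1+\gamma F,\qquad \omega=-\frac1\gamma,
 \qquad \rho=1-\frac1\phi=1+\frac{\omega}{F-\omega}.
\]
The set of zeros of $\phi$ is denoted by $Z$. We take the decay of $F$
along the real axis in the following form.

\begin{itemize}
\item[(A)] In some strip $\Pi=\{|\Im\lambda|<a\}$ the function $g$ is
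holomorphic, and $F$ is meromorphic without real poles. For large
$|\Re\lambda|$ one has $g(\lambda)=O(\lambda)$ and
\[
 |F(\lambda)|\,e^{|\Re g(\lambda)|}\bigl(1+|g'(\mu)|\bigr)\le m(\Re\lambda),
 \qquad \lambda,\mu\in\Pi,\quad|\lambda-\mu|\le1,
\]
where $m$ is an even integrable function tending to zero at infinity.
\end{itemize}
This gives $|V(\lambda,\mu)|\le v(\lambda)v(\mu)$ with some $v\in L_2$. By
Hadamard's inequality the Fredholm series for
$D(x)={\det}_\RR(I+\gamma V)$ converges. To write the complete sum over
contours we need a continuation to the plane.
\begin{itemize}
\item[(B)] $F$ is meromorphic in $\CC$. The functions $e^{g}$ and $e^{-g}$
continue to bounded holomorphic functions in the upper and in the lower
half-plane respectively.
\end{itemize}
For $g=0$ the second half of (B) holds automatically. We put $U=\CC$ when
(B) is assumed and $U=\Pi$ otherwise. The poles of $F$ and the zeros and
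poles of $E$ in $U$ are called \emph{singular points}. We call $\gamma$
\emph{regular} if all zeros of $\phi$ in $U$ are simple and none of them is
a singular point. All but countably many $\gamma$ are regular. The sum over
contours will be defined only for regular $\gamma$.

A \emph{contour} is a smooth simple curve in $U$ that coincides with $\RR$
outside a compact set and avoids $Z$ and the singular points. It is
oriented from $-\infty$ to $+\infty$, and we say `above' and `below' for
its left and right sides. A contour $\cC$ is \emph{admissible} if every
singular point lies on the same side of $\cC$ as of $\RR$, and $\phi$ has
winding number zero along $\cC$. Such contours were used in \cite{GZ}. For
small $\gamma$ they are the contours of \cite{Sla}. Let $\ell$ be the
branch of $\log\phi$ on $\cC$ that vanishes at both ends, let
$\nu=-\ell/2\pi i$, and set, as in \cite{Sla},
\begin{equation}\label{A-def}
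 \cA_\cC=-\int_\cC\bigl(ix+g'(\lambda)\bigr)\nu(\lambda)\,d\lambda
 +\int_\cC\int_\cC\frac{\nu(\lambda)\nu(\mu)}{(\lambda-\mu_+)^2}\,d\lambda\,d\mu .
\end{equation}
Here $\mu_+$ indicates the boundary value from above. We identify two
admissible contours if the same zeros lie below them. By
Lemma~\ref{L-ratio} this does not affect $e^{\cA_\cC}$. Let $\Omega$ be a
set that contains finitely many zeros, among them all the real ones. The
corresponding \emph{partial sum} is
\[
 S(\Omega)=\sum e^{\cA_\cC},
\]
taken over those admissible $\cC$ for which every zero outside $\Omega$
lies on the same side of $\cC$ as of $\RR$. The sum in \eqref{Slav} is
$S(\Pi)$.

\begin{thm}\label{T-main}
Assume {\rm(A)} and {\rm(B)}, and let
\begin{equation}\label{Om}
 \Omega_n=\{|\lambda|<n,\ \Im\lambda\ge0\}\cup\{|\lambda|<2n,\ \Im\lambda<0\}.
\end{equation}
Then for all $\gamma\in\CC$ outside a set of Hausdorff dimension at most
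one,
\begin{equation}\label{main}
 {\det}_\RR(I+\gamma V)=\lim_{n\to\infty}S(\Omega_n)
 \qquad\text{for all }x>0 .
\end{equation}
\end{thm}

The proof occupies section~\ref{S-main}. The two radii in \eqref{Om} are
different only in order to keep the two cut-offs apart. More can be said
under a mild restriction on growth.
\begin{itemize}
\item[(C)] $F(\lambda)\to0$ as $\lambda\to\infty$ in some sector
$|\Im\lambda|\le c|\Re\lambda|$, $c>0$, and the Nevanlinna characteristic
of $F$ satisfies $\log T(r,F)=o(r)$.
\end{itemize}
The bound on $T(r,F)$ holds for every function of finite order. Recall that
$\omega$ is an \emph{asymptotic value} of $F$ if $F\to\omega$ along some
path tending to infinity.

\begin{thm}\label{T-abs}
Assume {\rm(A)}, {\rm(B)}, {\rm(C)}.
\begin{itemize}
\item[\rm(i)] If $\gamma$ is regular and $-1/\gamma$ is not an asymptotic
value of $F$, then \eqref{main} holds for some sequence of bounded sets
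$\Omega_n\supset\{|\lambda|<n\}$ independent of $x$.
\item[\rm(ii)] Let $\gamma$ be regular, and suppose that for every $\eps>0$
there is $c_\eps>0$ such that
\begin{equation}\label{Loj}
 |1+\gamma F(\lambda)|\ge c_\eps e^{-\eps|\lambda|}
 \min\bigl(1,\dist(\lambda,Z)\bigr),\qquad\lambda\in\CC .
\end{equation}
Then for all $x>0$
\begin{equation}\label{abs}
 {\det}_\RR(I+\gamma V)=\sum_\cC e^{\cA_\cC},
\end{equation}
where the sum is taken over all admissible contours and converges
absolutely.
\item[\rm(iii)] Condition \eqref{Loj} holds for all $\gamma$ outside a set
of Hausdorff dimension zero.
\end{itemize}
\end{thm}

We prove this in section~\ref{S-abs}.

{\sl Remark.} An entire function of order $d$ has at most $2d$ finite
asymptotic values, by the Denjoy--Carleman--Ahlfors theorem \cite{Nev}. For
such a weight part (i) leaves out at most $2d$ regular values of $\gamma$.

For even weights, condition \eqref{Loj} cannot be weakened.

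\begin{thm}\label{T-conv}
Assume {\rm(A)}, {\rm(B)}, {\rm(C)}. Let $g=0$, let $F$ be even, and let
$\gamma$ be a regular value for which $\phi$ has no real zeros. Then the
series \eqref{abs} converges absolutely to the determinant for all $x>0$ if
and only if \eqref{Loj} holds.
\end{thm}

The necessity is proved in section~\ref{S-conv}. The last theorem, proved
in section~\ref{S-sharp}, shows that the dimension in Theorem~\ref{T-main}
and the growth condition in Theorem~\ref{T-abs} are sharp.

\begin{thm}\label{T-sharp}
Let $g=0$.
\begin{itemize}
\item[\rm(i)] There are a weight $F$ satisfying {\rm(A)}, {\rm(B)} and a
set of regular $\gamma$ of Hausdorff dimension one, on which the partial
sums of Theorem~\ref{T-main} are unbounded for every $x>0$.
\item[\rm(ii)] There is a weight $F$ satisfying {\rm(A)}, {\rm(B)}, and
{\rm(C)} with $O(r)$ in place of $o(r)$, such that
$\sum_\cC|e^{\cA_\cC}|=\infty$ for every regular $\gamma$ and all
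$0<x<\log2$.
\end{itemize}
\end{thm}

\section{An exact formula attached to one contour\label{S-exact}}

For finite complex measures $\mu_\pm$ whose supports are at a positive
distance, put
\begin{align}
 \Delta(\mu_+,\mu_-)&=\sum_{n=0}^\infty\frac1{n!^2}\int
 \Bigl(\det_{n}\frac1{z_j-w_k}\Bigr)^2\prod_{j=1}^n d\mu_+(z_j)\,d\mu_-(w_j),
 \label{Delta}\\
 \cI(\mu_+,\mu_-)&=\iint\frac{d|\mu_+|(z)\,d|\mu_-|(w)}{|z-w|^2}.\notag
\end{align}

\begin{lemma}\label{L-bound}
The series \eqref{Delta} converges when all integrands and measures are
replaced by their absolute values. If $\tau_\pm$ are finite measures, and
the supports of $|\mu_\pm|+|\tau_\pm|$ are at a positive distance, then
\begin{equation}\label{pert}
 \bigl|\Delta(\mu_++\tau_+,\mu_-+\tau_-)-\Delta(\mu_+,\mu_-)\bigr|\le
 e^{\cI(|\mu_+|+|\tau_+|,\,|\mu_-|+|\tau_-|)}-e^{\cI(\mu_+,\mu_-)} .
\end{equation}
\end{lemma}

{\sl Proof.} Let $\Delta^*$ be the series of absolute values, and let
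$N:L_2(|\mu_-|)\to L_2(|\mu_+|)$ have the kernel $(z-w)^{-1}$. By
Andr\'eief's identity $\Delta^*=\det(I+N^*N)=\det(I+NN^*)$. Since
$\cI=\tr N^*N$, we get $\Delta^*\le e^\cI$. An increase of $|\mu_+|$ adds a
positive operator to $N^*N$, and $\log\Delta^*$ grows by at most the trace
of this operator. The same applies to $|\mu_-|$ and $NN^*$. Let the index
$0$ refer to $|\mu_\pm|$ and the index $1$ to $|\mu_\pm|+|\tau_\pm|$. Then
$\Delta_1^*\le\Delta^*_0e^{\cI_1-\cI_0}$. Expanding the products of
measures, we see that the left-hand side of \eqref{pert} is at most
$\Delta_1^*-\Delta_0^*\le e^{\cI_0}(e^{\cI_1-\cI_0}-1)$. \qed

\medskip
Fix an admissible contour $\cC$. Let $\cC_+$ and $\cC_-$ be the parallel
curves at distance $\delta<a$ above and below it. We take $\delta$ so small
that the closed band between them lies in $U$ and contains no zeros and no
singular points. Define
\[
 \ell_\pm(\lambda)=\pm\frac1{2\pi i}\int_{\cC_\mp}
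 \frac{\ell(\mu)\,d\mu}{\mu-\lambda},\qquad \phi_\pm=e^{\ell_\pm},
\]
for $\lambda$ above $\cC_-$ and below $\cC_+$ respectively. The function
$\ell_+$ is bounded and tends to zero at infinity on and above $\cC$, and
so does $\ell_-$ on and below $\cC$. In the band $\phi=\phi_+\phi_-$. In
the notation of \cite{Sla}, $\phi_\pm=\alpha_\pm^{\mp1}$. Formula
\eqref{A-def} becomes
\begin{equation}\label{A-log}
 \cA_\cC=\frac1{2\pi i}\int_\cC\ell\;d\log(E\phi_+).
\end{equation}
Introduce the finite measures
\begin{equation}\label{mu}
 d\mu_\pm=\pm\frac{u_\pm(\lambda)\,d\lambda}{2\pi i}\quad\text{on }\cC_\pm,
 \qquad u_\pm=\rho\,\phi_\pm^2E^{\pm1}.
\end{equation}
The next lemma is a version of the Borodin--Okounkov identity. For $g=0$
and $\cC=\RR$ it is due to Basor and Chen \cite{BC}, and for closed
contours see \cite{GZ}. We give a proof in the generality needed here.

\begin{lemma}\label{L-BO}
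If {\rm(A)} holds and $\cC$ is admissible, then
$D(x)=e^{\cA_\cC}\Delta(\mu_+,\mu_-)$.
\end{lemma}

{\sl Proof.} The minors in the Fredholm series do not change if $V$ is
replaced by the kernel
\begin{equation}\label{V1}
 \frac{1-E(\lambda)/E(\mu)}{2\pi i(\mu-\lambda)}\,F(\mu).
\end{equation}
They are holomorphic in each variable away from the singular points. Hence
$\RR$ can be replaced by $\cC$, and the claim involves only the band around
$\cC$. In this band $E=e^G$ with $G=O(1+|\lambda|)$. Replace $F$ by
$Fe^{-\eps\lambda^2}$ and $G$ by $Ge^{-\eta\lambda^2}$. For small $\eps$
the new symbol has no zeros in the band and has winding number zero. If
first $\eta\to0$ and then $\eps\to0$, both sides of the claim tend to their
original values, by dominated convergence, Hadamard's inequality and
Lemma~\ref{L-bound}. So we may assume that $F$ and $G$ have Gaussian decay.

Let $P_+$ be the Cauchy projection in $L_2(\cC)$, with the kernel
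$[2\pi i(\mu-\lambda_+)]^{-1}$, and let $P_-=I-P_+$. A M\"obius
transformation maps $\cC\cup\{\infty\}$ to a smooth closed curve. It takes
$P_+$ to the Cauchy projection of that curve, and $F$, $G$, $\ell_\pm$ to
smooth functions. For two such functions $h$, $k$ the commutator $[P_+,h]$
has a smooth kernel, so it is of trace class and
\begin{equation}\label{trace}
 \tr\bigl([P_+,h]k\bigr)=\frac1{2\pi i}\int_\cC k\,dh .
\end{equation}
Also $P_\mp h_\pm P_\pm=0$ if $h_+$ is bounded and holomorphic above $\cC$
and $h_-$ below $\cC$. Using this, one checks by multiplication that the
operators $B_\pm=I-P_\pm\rho$ have the inverses
\[
 B_\pm^{-1}=I+\phi_\pm P_\pm\phi_\mp\rho .
\]
Put $Q=EP_+E^{-1}$. By \eqref{V1}, $D(x)$ is the determinant of the operator
\begin{align*}
 I+(P_+-Q)\gamma F&=(I-Q\rho-P_-\rho)\phi
 =\bigl[(I-Q\rho)(I-P_-\rho)-Q\rho P_-\rho\bigr]\phi\\
 &=EB_+E^{-1}\bigl[I-E(B_+^{-1}-I)E^{-1}(B_-^{-1}-I)\bigr]B_-\phi .
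\end{align*}
The last bracket is $I-P_+u_-P_-u_+$ conjugated by $E\phi_+$. Therefore
\begin{equation}\label{two}
 D(x)=\det\bigl(EB_+E^{-1}B_-\phi\bigr)\,\det\bigl(I-P_+u_-P_-u_+\bigr).
\end{equation}

To compute the first factor, put $X=P_+\ell_-$ and $Y=\ell_+P_+$. Then
$e^{\pm X}e^{\pm Y}=P_-+P_+\phi^{\pm1}P_+$, whence
\[
 B_+=(I+P_+\phi^{-1}P_-)e^{-X}e^{-Y},\qquad B_-\phi=(I+P_+\phi P_-)e^Xe^Y .
\]
The operators $P_+\phi^{\pm1}P_-$ are nilpotent and of trace class, so the
factors containing them can be dropped. We now use the Helton--Howe--Pincus
formula \cite{HH}: $\det(e^Ae^Be^{-A}e^{-B})=e^{\tr[A,B]}$ if $[A,B]$ is of
trace class. Applied three times, it gives
\[
 \det\bigl(e^Ge^{-X}e^{-Y}e^{-G}e^Xe^Y\bigr)
 =\exp\bigl(\tr[X+Y,G]+\tr[X,Y]\bigr).
\]
We have $[X,Y]=[P_+,\ell_+]\ell_--P_+\ell_+\ell_-P_-$, and the last term
has zero trace. By \eqref{trace} the exponent equals
$\frac1{2\pi i}\int_\cC(\ell\,dG+\ell_-d\ell_+)$. Since
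$\int_\cC\ell_+d\ell_+=0$, this is \eqref{A-log}.

The second factor in \eqref{two} can be computed on the range of $P_+$. For
$h$ in this range we shift the integrations to $\cC_\pm$ and get
\[
 -(P_+u_-P_-u_+h)(\lambda)=\iint
 \frac{h(z)\,d\mu_+(z)\,d\mu_-(w)}{(z-w)(\lambda-w)} .
\]
This is an integral of rank one operators with bounded norms. The $n$-th
term of its Fredholm expansion is the integral of
$\frac1{n!}\prod_j(z_j-w_j)^{-1}\det_n(z_j-w_k)^{-1}$. Symmetrization in
$w_1,\dots,w_n$ gives the $n$-th term of \eqref{Delta}. \qed

\section{The partial sums\label{S-sum}}

From now on $\gamma$ is regular. Let $Z_+$ and $Z_-$ be the sets of zeros
above and below the fixed admissible contour $\cC$. The function $\rho$ is
regular at the poles of $F$. Hence the poles of $u_+$ above $\cC$ are the
points of $Z_+$, and the poles of $u_-$ below $\cC$ are the points of
$Z_-$. The residues are
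\begin{equation}\label{c}
 c_\pm(s)=-\frac{\phi_\pm^2(s)E^{\pm1}(s)}{\phi'(s)},\qquad s\in Z_\pm .
\end{equation}
The following lemma extends \cite[Corollary 5.1]{Sla} to arbitrary
admissible contours.

\begin{lemma}\label{L-ratio}
Admissible contours $\cC'$ correspond bijectively to pairs of finite sets
$\{s_1,\dots,s_n\}\subset Z_+$, $\{t_1,\dots,t_n\}\subset Z_-$ of equal
size, formed by the zeros that lie on different sides of $\cC$ and $\cC'$.
Moreover,
\begin{equation}\label{ratio}
 e^{\cA_{\cC'}-\cA_\cC}=\Bigl(\det_n\frac1{s_j-t_k}\Bigr)^2
 \prod_{j=1}^nc_+(s_j)c_-(t_j).
\end{equation}
\end{lemma}

{\sl Proof.} The sizes are equal by the argument principle. Conversely, any
such pair is obtained by pushing $\cC$ across its points along thin
disjoint fingers that avoid the other zeros and the singular points.

Continue $\phi_\pm$ meromorphically to $U$ by $\phi=\phi_+\phi_-$, and put
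$R(\lambda)=\prod_j(\lambda-s_j)/(\lambda-t_j)$. The functions $\phi_+R$
and $\phi_-/R$ are holomorphic and free of zeros above and below $\cC'$
respectively, and they tend to $1$. By Liouville's theorem they are the
factors of $\phi$ attached to $\cC'$. Put $v=E\phi_+R$. By \eqref{A-log},
\begin{equation}\label{two-int}
 \frac1{2\pi i}\int_{\cC'}\log\phi\;d\log v=\cA_{\cC'},\qquad
 \frac1{2\pi i}\int_{\cC}\log\phi\;d\log v
 =\cA_\cC+\sum_{j=1}^n\bigl(\ell_+(s_j)+\ell_-(t_j)\bigr).
\end{equation}
We compare these integrals by means of the tame symbol \cite{Del}. For a
loop $\Gamma$ based at $\lambda_0$, the quantity
\[
 \chi(\Gamma)=\exp\frac1{2\pi i}\Bigl(\int_\Gamma\log\phi\;d\log v
 -\log v(\lambda_0)\int_\Gamma d\log\phi\Bigr)
\]
does not depend on the initial branches of the logarithms. It is invariant
under homotopies avoiding the zeros and poles of $\phi$ and $v$, and it is
multiplicative in $\Gamma$. Shrinking a positive loop around one point $z$
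gives $\chi=(-1)^{jk}(\phi^k/v^j)(z)$, where $j$ and $k$ are the orders of
$\phi$ and $v$ at $z$. The loop $\cC-\cC'$, with the common tails removed,
has winding number $1$ about each $s_j$, $-1$ about each $t_j$, and $0$
about the other zeros and the singular points. Hence
$\chi(\cC-\cC')=\prod_j\bigl(-\phi'(s_j)v(t_j)/v'(s_j)\bigr)$. Here
\[
 v'(s_j)=E(s_j)\phi_+(s_j)R'(s_j),\qquad
 v(t_j)=\frac{E(t_j)\phi'(t_j)}{\phi_-(t_j)}\Res_{t_j}R .
\]
Together with \eqref{two-int} this gives
\[
 e^{\cA_{\cC'}-\cA_\cC}=\prod_{j=1}^nc_+(s_j)c_-(t_j)\cdot
 \prod_{j=1}^n\frac{-R'(s_j)}{\Res_{t_j}R}.
\]
The last product equals
$\prod_{j<k}(s_j-s_k)^2(t_j-t_k)^2\big/\prod_{j,k}(s_j-t_k)^2$, which is
the square of the Cauchy determinant. \qed

\medskip
Suppose that $\Omega$ contains the real zeros and all zeros lying on
different sides of $\cC$ and $\RR$. Then the lemma says that
\begin{equation}\label{S-Delta}
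 S(\Omega)=e^{\cA_\cC}\Delta(\mu_+^\Omega,\mu_-^\Omega),\qquad
 \mu_\pm^\Omega=\sum_{s\in Z_\pm\cap\Omega}c_\pm(s)\delta_s ,
\end{equation}
where $\delta_s$ is the unit mass at $s$. For two measures supported on and
above $\cC_+$ we write $\mu\simeq\mu'$ if they give the same integral to
every rational function bounded in that region. The same notation is used
on and below $\cC_-$. The integrand of \eqref{Delta} is such a function of
each variable, so $\Delta$ does not change when $\mu_\pm$ are replaced by
equivalent measures.

A first consequence is \eqref{Slav} without the smallness of $\gamma$.

\begin{cor}\label{C-strip}
Assume only {\rm(A)}. Let the strip $\Omega=\{|\Im\lambda|<b\}$, $b<a$,
contain an admissible contour and have no zeros on its boundary. Choose
$\cC\subset\Omega$ so that the zeros of $\Omega$ lying below it are the
lowest ones. Put $y_\pm=\min\bigl(\{b\}\cup\{\pm\Im s:s\in
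Z_\pm\cap\Omega\}\bigr)$. Then
\[
 D(x)=S(\Omega)+e^{\cA_\cC}\,O\bigl(e^{-(b+\min(y_+,y_-))x}\bigr),
 \qquad x\to+\infty .
\]
\end{cor}

{\sl Proof.} Shifting $\cC_\pm$ to the boundary of $\Omega$ gives
$\mu_\pm\simeq\mu_\pm^\Omega+\tau_\pm$. The total variations are
$\|\tau_\pm\|=O(e^{-bx})$ and $\|\mu^\Omega_\pm\|=O(e^{-y_\pm x})$. Since
$y_++y_-\ge0$ by the choice of $\cC$, the claim follows from \eqref{pert}.
\qed

\section{Convergence for weights of arbitrary growth\label{S-main}}

We assume (A) and (B). Let $W_n^\pm$ be bounded open sets with piecewise
analytic boundaries, containing the disc $|\lambda|<n$. Let $\Omega_n$
coincide with $W_n^+$ for $\Im\lambda\ge0$ and with $W_n^-$ for
$\Im\lambda<0$. Put
\[
 M_n^\pm(x)=\int_{\partial W_n^\pm}|\rho(\lambda)|\,e^{-x|\Im\lambda|}\,|d\lambda|,
 \qquad \tilde m(r)=\int_\RR\frac{m(t)\,dt}{1+(t-r)^2},
\]
and $\eps_n=n^{-1}+\tilde m(n)+\tilde m(2n)$. Since $m$ is integrable,
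$\sum_n\tilde m(n)<\infty$. Thus $\sum_n\eps_n^p<\infty$ for every $p>1$.
We shall also use Jordan's inequality
\begin{equation}\label{Jordan}
 \int_{|\lambda|=r}e^{-x|\Im\lambda|}\,|d\lambda|\le\frac{2\pi}x .
\end{equation}

\begin{lemma}\label{L-crit}
Let $\gamma$ be regular, and let one of the following conditions hold:
\begin{itemize}
\item[\rm(a)] $M_n^\pm(x)\to0$ for every $x>0$;
\item[\rm(b)] $W_n^+$ and $W_n^-$ are the discs $|\lambda|<n$ and
$|\lambda|<2n$, and $\eps_nM_n^\pm(x)\to0$ for every $x>0$.
\end{itemize}
Then admissible contours exist, and $S(\Omega_n)\to D(x)$ for every $x>0$.
\end{lemma}

{\sl Proof.} For large $n$ the numbers $M_n^\pm$ are finite, so there are
no zeros on $\partial W_n^\pm$.

We first construct an admissible contour. Indent $\RR$ slightly upwards at
the real zeros, and let $\kappa$ be the winding number of $\phi$ along this
curve. Suppose that $\kappa>0$. Pushing the curve upwards across a zero
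lowers the winding number by one. So it suffices to find $\kappa$ zeros in
the upper half-plane, and we may assume that there are only finitely many.
Take a small $c>0$ and apply Cauchy's formula to $\rho(z)e^{ixz}$ in
$W_n^+\cap\{\Im z>c\}$. The contribution of $\partial W_n^+$ is
$O(M_n^+(x)/n)$, which tends to zero. Letting $n\to\infty$ and then
$x\to0$, we obtain
\[
 \rho(\lambda)=\frac1{2\pi i}\int_{\RR+ic}\frac{\rho(z)\,dz}{z-\lambda}
 -\sum_{s\in Z,\ \Im s>0}\frac1{\phi'(s)(\lambda-s)},\qquad\Im\lambda>c .
\]
Together with (A), this shows that $\phi\to1$ at infinity in the closed
upper half-plane. By the argument principle the number of zeros there is
$\kappa$ plus the number of poles, which is enough. For $\kappa<0$ the same
argument applies below the curve.

Now fix an admissible $\cC$ and let $n$ be large. Let $L_n^+$ be the part
of $\partial W_n^+$ above $\cC_+$, and $L_n^-$ the part of $\partial W_n^-$
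below $\cC_-$. The residue theorem gives
\begin{equation}\label{tau}
 \mu_\pm^{\Omega_n}\simeq\mu_\pm+\tau_n^\pm,\qquad
 \tau_n^\pm=\sigma_n^\pm-\mu_\pm\big|_{\cC_\pm\setminus W_n^\pm},\qquad
 d\sigma_n^\pm=\frac{u_\pm\,d\lambda}{2\pi i}\quad\text{on }L_n^\pm .
\end{equation}
The total variation of the second term in $\tau_n^\pm$ tends to zero, and
this term is dominated by $|\mu_\pm|$. By Lemma~\ref{L-BO},
\eqref{S-Delta} and \eqref{pert} it remains to prove that
\begin{equation}\label{three}
 \cI(\sigma_n^+,\mu_-)+\cI(\mu_+,\sigma_n^-)+\cI(\sigma_n^+,\sigma_n^-)\to0 .
\end{equation}
By (B) we have $|u_\pm|\le C|\rho|e^{-x|\Im\lambda|}$ on $L_n^\pm$, so
$\|\sigma_n^\pm\|\le CM_n^\pm(x)$. This settles case (a).

In case (b) the distance between $L_n^+$ and $L_n^-$ is at least $n$. The
third term of \eqref{three} is therefore $O(M_n^+M_n^-/n^2)$ and tends to
zero. Next let $z\in L_n^+$ and $w\in\cC_-$. One of the points $\pm n$ is
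within $\sqrt2\,\Im z$ of $z$, and $|z-w|$ is bounded from below. Hence
$1+|w\mp n|\le C(1+\Im z)|z-w|$. Outside a compact set the density of
$|\mu_-|$ is $O(m(\Re w))$, so
\[
 \int\frac{d|\mu_-|(w)}{|z-w|^2}\le C(1+\Im z)^2\bigl(\tilde m(n)+n^{-2}\bigr).
\]
It follows that $\cI(\sigma_n^+,\mu_-)\le C\eps_nM_n^+(x/2)\to0$. The second
term of \eqref{three} is estimated in the same way. \qed

\medskip
{\sl Proof of Theorem~\ref{T-main}.} We check condition (b), regarding
$M_n^\pm(x)$ as functions of $\omega=-1/\gamma$. They decrease in $x$, so
it is enough to consider countably many $x$. For fixed $x$ let ${\cal N}$
be the Borel set of those $\omega$ for which
$\eps_n(M_n^+(x)+M_n^-(x))$ does not tend to zero.

Suppose that $\dim{\cal N}>d>1$. By Frostman's lemma \cite{Mat} there is a
probability measure $\theta$ with compact support in ${\cal N}$ that gives
mass $O(r^d)$ to every disc of radius $r$. For $1<p<d$ it follows that
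\[
 \sup_{\xi\in\CC}\int\frac{d\theta(\omega)}{|\xi-\omega|^p}<\infty .
\]
Since $\rho(\lambda)=1+\omega/(F(\lambda)-\omega)$, the norm of
$\rho(\lambda)$ in $L_p(\theta)$ is bounded uniformly in $\lambda$,
whatever the function $F$ may be. By Minkowski's inequality and
\eqref{Jordan}, the norms of $M_n^\pm(x)$ in $L_p(\theta)$ are bounded
uniformly in $n$. Hence
\[
 \int\sum_n\bigl(\eps_nM_n^\pm(x)\bigr)^p\,d\theta\le C\sum_n\eps_n^p<\infty .
\]
Thus $\eps_nM_n^\pm(x)\to0$ for $\theta$-almost every $\omega$, which is a
contradiction. So $\dim{\cal N}\le1$. It remains to add the countably many
values of $\gamma$ that are not regular. \qed

\section{Weights of subexponential characteristic\label{S-abs}}

In this section we prove Theorem~\ref{T-abs}. The facts from value
distribution theory used here can be found in \cite{Nev}.

By (C), only finitely many zeros lie in the sector, and $\rho\to0$ there.
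In view of \eqref{Jordan}, the arcs of a large circle inside the sector
contribute $o(1)$ to $M_n^\pm(x)$. Outside the sector we have
\begin{equation}\label{outside}
 e^{-x|\Im\lambda|}\le e^{-c'x|\lambda|},\qquad c'>0 .
\end{equation}

{\sl Proof of} (i). Put $\psi(\lambda)=\lambda\phi(\lambda)$ and
$\psi^\#=|\psi'|/(1+|\psi|^2)$. By the Ahlfors--Shimizu formula the
integral of $(\psi^\#)^2$ over the disc $|\lambda|<r$ is
$O(T(2r,\psi)+1)=e^{o(r)}$. The coarea formula and the Cauchy--Schwarz
inequality give, for every $\eps>0$,
\[
 \int_1^2dt\int_{|\psi|=t}e^{-\eps|\lambda|}\,|d\lambda|
 =\iint_{1<|\psi|<2}|\psi'|\,e^{-\eps|\lambda|}\,d^2\lambda
 \le5\iint_\CC\psi^\#e^{-\eps|\lambda|}\,d^2\lambda<\infty .
\]
Choose $t\in(1,2)$, different from the moduli of the critical values of
$\psi$, such that the inner integral on the left is finite for all
$\eps>0$. The closed set $\{|\psi|\le t\}$ is a surface with analytic
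boundary, and its components form a locally finite family. An unbounded
component would contain a path to infinity, along which $\phi\to0$. This is
excluded, so all components are compact.

Let $W_n^+=W_n^-$ be the union of the disc $|\lambda|<n$ with the interiors
of the components that meet its closure. The boundary of this set consists
of arcs of the circle $|\lambda|=n$ and of arcs of the level set $|\psi|=t$
lying in $|\lambda|\ge n$. For large $n$ the latter arcs are outside the
sector. On the whole boundary $|\psi|\ge1$, and therefore
$|\rho|\le1+|\lambda|$. By \eqref{outside} and the choice of $t$ we get
$M_n^\pm(x)\to0$, and Lemma~\ref{L-crit} applies. \qed

\medskip
{\sl Proof of} (ii). The number of zeros in $|\lambda|\le r$ is at most
$e^{o(r)}$. Hence there are radii $r_n\in[n,n+1]$ such that the circle
$|\lambda|=r_n$ is at distance at least $e^{-o(n)}$ from $Z$. On this
circle $|\rho|\le e^{o(n)}$ by \eqref{Loj}. By \eqref{outside}, condition
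(a) of Lemma~\ref{L-crit} holds for the discs $|\lambda|<r_n$, so the
corresponding partial sums tend to $D(x)$.

Letting $\lambda\to s\in Z$ in \eqref{Loj} gives
$|\phi'(s)|\ge c_\eps e^{-\eps|s|}$. By \eqref{c} and \eqref{outside},
$\sum_{s\in Z_\pm}|c_\pm(s)|<\infty$ for all $x>0$. The absolute
convergence of \eqref{abs} now follows from \eqref{ratio} and
Lemma~\ref{L-bound}. \qed

\medskip
{\sl Proof of} (iii). By the lemma on the logarithmic derivative,
$T(r,F')\le e^{o(r)}$. So the disc $|\lambda|\le n+1$ contains at most
$e^{o(n)}$ points at which $F\in\{0,1,\infty\}$ or $F'=0$. Choose an
annulus $\bigl||\lambda|-r_n\bigr|<\delta_n$ inside $n<|\lambda|<n+1$, free
of such points, with $\delta_n=e^{-o(n)}$. Let $X_n$ consist of the zeros
of $F'$ in $|\lambda|\le n+1$ and of a $(\delta_n/4)$-net on the circle
$|\lambda|=r_n$, with $e^{o(n)}$ points in all.

For all $\eps,d>0$ we have $\sum_n|X_n|e^{-\eps dn}<\infty$. Hence, outside
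a set of Hausdorff dimension zero, $\omega$ satisfies
\begin{equation}\label{far}
 \dist\bigl(\omega,F(X_n)\bigr)\ge e^{-\eps n}
 \quad\text{for every }\eps>0\text{ and all }n\ge n_0(\eps).
\end{equation}
We show that \eqref{far} implies \eqref{Loj}. Fix $\eps$, take $n$ large
and put $\eta=e^{-6\eps n}$. Let $|\lambda_0|\le n$ and
$|F(\lambda_0)-\omega|<\eta$. Let $O$ be the component of
$\{|F-\omega|<\eta\}$ that contains $\lambda_0$.

Suppose that $O$ meets the circle $|\lambda|=r_n$ at a point $z$. Then $O$
contains an arc joining $z$ to the boundary of the disc
$|\lambda-z|<\delta_n/2$. By Schottky's theorem $|F-\omega|\le C$ in this
disc, where $C\ge1$ depends only on $\omega$. By Beurling's projection
theorem \cite{GaM}, the harmonic measure of the arc at any point of
$|\lambda-z|\le\delta_n/4$ is at least $\frac2\pi\arcsin\frac13>\frac15$.
The two-constants theorem gives $|F-\omega|\le C\eta^{1/5}<e^{-\eps n}$ at
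a point of the net. This contradicts \eqref{far}.

Thus $O$ lies in $|\lambda|<r_n$, and by \eqref{far} it contains no
critical points. So $F$ is a proper unramified map of $O$ onto the disc of
radius $\eta$ about $\omega$, and is therefore conformal. The Schwarz
lemma, applied to the inverse map, gives
$\dist(\lambda_0,Z)\le2(n+1)|F(\lambda_0)-\omega|/\eta$. We have proved
that for all large $n$
\[
 |F(\lambda)-\omega|\ge\frac{e^{-6\eps n}}{2(n+1)}
 \min\bigl(1,\dist(\lambda,Z)\bigr),\qquad|\lambda|\le n .
\]
Since $\eps$ is arbitrary, this is \eqref{Loj}. \qed

\section{The converse theorem\label{S-conv}}

{\sl Proof of Theorem~\ref{T-conv}.} Only the necessity of \eqref{Loj}
remains to be proved. Since $\phi$ is even and has no real zeros,
$\cC=\RR$ is admissible and $u_-(\lambda)=u_+(-\lambda)$. We take $\delta$
so small that $1/\phi$ is bounded for $|\Im\lambda|\le2\delta$. Consider
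the terms \eqref{ratio} with $n=1$ and $t_1$ fixed. Their absolute
convergence for all $x>0$, together with \eqref{outside}, gives
$\sum_{s\in Z_+}|c_+(s)|<\infty$ for all $x>0$. Put
\[
 k(x)=i\int d\mu_+=\frac1{2\pi}\int_{\cC_+}\rho\,\phi_+^2e^{ix\lambda}\,d\lambda,
 \qquad k_0(x)=i\sum_{s\in Z_+}c_+(s).
\]
By (C) the tails of $\cC_+$ can be tilted upwards, and $Z_+$ lies in a
closed sector inside the upper half-plane. Hence $k$ and $k_0$ are
holomorphic in a sector around the positive half-axis. They are
$O(e^{-\beta|x|})$ there for $|x|\ge1$, with some $\beta>0$.

Let $H$ and $H_0$ be the operators in $L_2(0,\infty)$ with the kernels
$k(x+y+y')$ and $k_0(x+y+y')$. We have
$k(x+y+y')=i\int e^{iz(y+y')}d\mu_+(z)$, and $\mu_-$ is the reflection of
$-\mu_+$. Expanding in rank one operators, as at the end of the proof of
Lemma~\ref{L-BO}, we get $\det(I-H^2)=\Delta(\mu_+,\mu_-)$. In the same way
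$e^{\cA_\RR}\det(I-H_0^2)$ is the sum of the series \eqref{abs}. So the
hypothesis reads
\begin{equation}\label{HH0}
 \det(I-H^2)=\det(I-H_0^2),\qquad x>0 .
\end{equation}

We now use an identity familiar from inverse scattering (cf.\ \cite{Dys}).
Let $x$ be so large that $\|H\|<1$, and put
\[
 k_x(y)=k(x+y),\qquad f=(I-H^2)^{-1}k_x,\qquad h=Hf,\qquad q(x)=f(0).
\]
Denote the bilinear pairing by $\langle\cdot,\cdot\rangle$. Since
$\partial_xH^2=-k_x\otimes k_x$, we have
\[
 \partial_x\log\det(I-H^2)=\langle k_x,f\rangle=h(0),\qquad
 \partial_x^2\log\det(I-H^2)=2\langle k_x',f\rangle-h(0)^2 .
\]
Differentiation of $f=k_x+Hh$ in $y$ gives $f'=k_x'-h(0)k_x-Hh'$. Pairing
this with $f$, we get $2\langle k_x',f\rangle=h(0)^2-f(0)^2$. Thus
\[
 \partial_x^2\log\det(I-H^2)=-q(x)^2,\qquad
 q(x)=k(x)+\langle k_x,H(I-H^2)^{-1}k_x\rangle .
\]
The same holds for $k_0$, with a function $q_0$. Both $q$ and $q_0$ are
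analytic for large $x$, so \eqref{HH0} gives $q=\pm q_0$ with a constant
sign. The function $\pm q_0$ corresponds to the kernel $\pm k_0$. Put
$N(x)=\sup_{t\ge x}e^{\beta t}|k(t)\mp k_0(t)|$. Subtracting the formulas
for $q$ and $\pm q_0$ gives $|k(x)\mp k_0(x)|\le Ce^{-3\beta x}N(x)$. Hence
$N(x)\le Ce^{-2\beta x}N(x)$, and $N(x)=0$ for large $x$. By analyticity
$k=\pm k_0$ on the whole half-axis.

Multiply $k(x+y)=\pm k_0(x+y)$ by $e^{-iy\lambda}$ with $\Im\lambda<0$, and
integrate over $y>0$. This gives
$\int(\lambda-z)^{-1}d\mu_+(z)=\pm\sum c_+(s)/(\lambda-s)$. Analytic
continuation across $\cC_+$ yields
\[
 \rho(\lambda)\phi_+^2(\lambda)e^{ix\lambda}
 =\int\frac{d\mu_+(z)}{z-\lambda}\pm\sum_{s\in Z_+}\frac{c_+(s)}{\lambda-s},
 \qquad\Im\lambda>\delta .
\]
Therefore $|\rho(\lambda)|\le C_xe^{x|\lambda|}/\min(1,\dist(\lambda,Z))$
for $\Im\lambda\ge2\delta$ and every $x>0$. Since $1/\phi=1-\rho$ is even
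and is bounded for $|\Im\lambda|\le2\delta$, we obtain \eqref{Loj}. \qed

\section{Sharpness of the results\label{S-sharp}}

{\sl Proof of Theorem~\ref{T-sharp}} (i). Let $K\subset[2,3]$ be a compact
set of Lebesgue measure zero and Hausdorff dimension one. For every $A>0$
there is a continuous closed path $\psi:[0,1]\to\CC\setminus K$ such that
\begin{equation}\label{loop}
 \Bigl|\int_0^1\frac{dy}{\psi(y)-\omega}\Bigr|>A,\qquad\omega\in K .
\end{equation}
Indeed, cover $K$ by finitely many disjoint open intervals of total length
$l<1/A$, and shift them by $i\eta$. As $\eta\downarrow0$, the mean of
$\Im(\xi-\omega)^{-1}$ over the shifted intervals tends to $-\pi/l$
uniformly on $K$. Fix a small $\eta$, and let $\psi$ spend nearly all its
time running along these intervals at constant speed.

We construct $F=(\lambda^2+4)^{-1}+\sum_{j\ge1}f_j$, where the $f_j$ are
rational and
\begin{equation}\label{fj}
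 |f_j(\lambda)|\le2^{-j}(1+|\lambda|)^{-2}\quad\text{on}\quad
 X_j=\{\Im\lambda\le1\}\cup\{|\lambda|\le n_j-1\}
\end{equation}
for some integers $3\le n_1<n_2<\dots$ Any such $F$ satisfies (A) with
$a=1$, and (B), and $|F|<2$ in $\Pi$. So for $\omega\in K$ the contour
$\RR$ is admissible. By the argument principle $\phi$ has exactly one zero
$t$ in the lower half-plane, and $\mu_-\simeq c_-(t)\delta_t$. Only the
terms with $n\le1$ survive in \eqref{Delta}. Let $L_n$ be the upper half of
the circle $|z|=n$. For regular $\gamma$, and along those $n$ for which
$L_n$ contains no zeros, \eqref{tau} gives
\[
 S(\Omega_n)=D(x)+\frac{e^{\cA_\RR}c_-(t)}{2\pi i}\,Y_n+o(1),\qquad
 Y_n=\int_{L_n}\Bigl(1+\frac\omega{F(z)-\omega}\Bigr)
 \frac{\phi_+^2(z)e^{ixz}}{(z-t)^2}\,dz .
\]
It suffices to arrange that $F$ takes no value from $K$ on $L_{n_j}$ and
\begin{equation}\label{big}
 |Y_{n_j}|>j\qquad\text{for }\omega\in K,\quad0\le x\le j .
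\end{equation}

Let $F_{j-1}$ be the sum of the terms already chosen, and compute $\phi_+$
and $t$ from it. Take $n_j$ so large that $|F_{j-1}|<1$ on $L_{n_j}$. Take
an arc $\Lambda\subset L_{n_j}$ around $in_j$ so short that
$\int_\Lambda\phi_+^2e^{ixz}(z-t)^{-2}dz\ne0$ for all $\omega\in K$ and
$0\le x\le j$. Define a continuous function
$\tilde F:L_{n_j}\to\CC\setminus K$ as follows. It equals $F_{j-1}$ outside
$\Lambda$. On $\Lambda$ it runs $N$ times along $\psi$, apart from two very
short end pieces that join $\psi$ to the values of $F_{j-1}$. As
$N\to\infty$ and the end pieces shrink, $(\tilde F-\omega)^{-1}$ converges
weakly on $\Lambda$ to the integral in \eqref{loop}, uniformly in
$\omega\in K$. Hence for large $A$ and $N$ the inequality \eqref{big} holds
with $\tilde F(z)$ in place of $F(z)$.

The complement of the compact set $X_j\cup L_{n_j}\cup\{\infty\}$ has two
components. Consider the function equal to
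$(\lambda-2in_j)^2(\tilde F-F_{j-1})$ on $\Lambda$ and to zero on the rest
of this set. It is continuous, and holomorphic in the interior. By
Mergelyan's theorem \cite{Gam} it is a uniform limit of rational functions.
Let $f_j$ be one of them divided by $(\lambda-2in_j)^2$. If the
approximation is close enough, then \eqref{fj} holds. If it is close enough
at this step and at all later steps, then $F$ avoids $K$ on $L_{n_j}$ and
\eqref{big} persists, because $\phi_+$ and $t$ depend continuously on $F$.
Finally we discard the countably many $\omega\in K$ that are not regular.
\qed

\medskip
{\sl Proof of Theorem~\ref{T-sharp}} (ii). For every $n\ge1$ divide the
square $0\le\Re\lambda\le1$, $n\le\Im\lambda\le n+1$ into $4^n$ equal
squares, and inscribe a disc in each. Number all these discs by
$k=2,3,\dots$ in the order of increasing $n$. Let $p_k$ be their centers
and $d_k$ their radii. Put
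\[
 F(\lambda)=\sum_{k\ge2}\bigl(h_k(\lambda)+h_k(-\lambda)\bigr),\qquad
 h_k(\lambda)=\Bigl(\frac{d_k}{2(\lambda-p_k)}\Bigr)^k .
\]
Outside the $k$-th disc $|h_k|\le2^{-k}d_k^2/|\lambda-p_k|^2$. Hence $F$ is
meromorphic, and $F=O(\lambda^{-2})$ for $|\Im\lambda|\le|\Re\lambda|$.
Only $O(4^r)$ discs meet $|\lambda|\le r$, and $T(r,h_k)=O(k\log r)$.
Therefore $\log T(r,F)=O(r)$.

As $k\to\infty$, the difference $F-h_k$ tends to zero uniformly on the
closed $k$-th disc. So for large $k$ the symbol $\phi$ is close to $1$ on
the boundary of this disc. It has a pole of order $k$ inside, and hence $k$
zeros. At each of them $h_k(s)=\omega+o(1)$. This gives
$|s-p_k|=(\frac12+o(1))d_k$, and then $|\phi'(s)|\le Ck/d_k$. Thus the sum
of $1/|\phi'(s)|$ is at least $d_k/C$ over the $k$-th disc, and at least
$2^{n-1}/C$ over the $n$-th square.

Admissible contours exist, since both half-planes contain infinitely many
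zeros. Consider the terms \eqref{ratio} with a single pair $(s_1,t_1)$,
where $t_1$ is fixed and $s_1$ lies in the $n$-th square. The sum of their
moduli is at least a constant times $2^ne^{-xn}n^{-2}$. This tends to
infinity for $x<\log2$. \qed

\section{Examples\label{S-ex}}

In both examples of \cite{Sla} one has $g=0$, and $F$ is an even function
of finite order satisfying (A), (B), (C).

\subsection{Impenetrable bosons at finite temperature}

The generating function $\langle e^{\beta Q_x}\rangle$ of the number of
particles on $[0,x]$, at temperature $T$ and chemical potential $h$,
corresponds to
\[
 F(\lambda)=\frac1{e^z+1},\qquad z=\frac{\lambda^2-h}T,\qquad\gamma=e^\beta-1 .
\]
The only value of $\gamma$ that is not regular is $-1-e^{-h/T}$, for which
$\phi$ has a double zero at the origin.

\begin{cor}
For every complex $\gamma\ne-1,\,-1-e^{-h/T}$ and every $x>0$, the sum over
contours converges absolutely to $\langle e^{\beta Q_x}\rangle$. For
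$\gamma=-1$ the sum consists of one term and is not identically equal to
the determinant.
\end{cor}

{\sl Proof.} Let $\gamma\ne-1$ be regular. As a function of $z$, the symbol
$\phi=(e^z+1+\gamma)/(e^z+1)$ is periodic, has simple zeros $z_j$, and has
non-zero limits as $\Re z\to\pm\infty$. Hence
$|\phi|\ge c\min(1,\min_j|z-z_j|)$. Let $\pm s_j$ be the zeros in $\lambda$
that correspond to $z_j$. Then
$T|z-z_j|=|\lambda-s_j||\lambda+s_j|\ge|s_j|\dist(\lambda,Z)$. Since
$\inf_j|s_j|>0$, condition \eqref{Loj} holds.

For $\gamma=-1$ the symbol has no zeros, and $\phi(iy)=O(e^{-y^2/T})$ as
$y\to\infty$. So \eqref{Loj} fails, and Theorem~\ref{T-conv} applies. \qed

\subsection{The $XXZ$ chain}

The normalization factor of the chain with anisotropy $\cos\zeta$,
$0<\zeta<\pi$, corresponds to $\gamma=1$ and
\[
 F(\lambda)=\frac{\sinh(p-q)\lambda}{\sinh(p+q)\lambda},\qquad
 \rho=\frac{1-\coth p\lambda\,\tanh q\lambda}2,\qquad
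 p=\frac{\pi-\zeta}2,\quad q=\frac\zeta2 .
\]
Let $\zeta/\pi$ be irrational. The zeros are then simple. They form the two
progressions $i\pi j/p$, $j\ne0$, and $i\pi(j+\frac12)/q$. Take circles
that stay at a fixed distance from both. On them $\rho$ is bounded, and
condition (a) of Lemma~\ref{L-crit} holds as in section~\ref{S-abs}. So the
corresponding partial sums converge to the determinant for every $x>0$.

Absolute convergence depends on the arithmetic of $\zeta$. At $s=i\pi j/p$
we have $|\phi'(s)|^{-1}=|\tan(\pi jq/p)|/2p$. At every zero,
$|\phi'(s)|^{-1}$ is at most a constant divided by the distance to the
other progression. By \eqref{ratio} and Lemma~\ref{L-bound}, the series
converges absolutely for all $x>0$ if and only if
\[
 \log\Bigl|\cos\frac{\pi j\zeta}{\pi-\zeta}\Bigr|=o(j),\qquad j\to\infty .
\]
This holds whenever $\zeta/\pi$ is not a Liouville number.

The same weight shows that the exceptional set in
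Theorem~\ref{T-abs}\,(iii) can be uncountable. Let $\Sigma$ be the closure
of the set of values of $F$ at its non-zero critical points. It is not
empty, because on the imaginary axis $F$ is real and has two consecutive
poles with no zero between them. There are $y_k\to\infty$ such that
$F(\lambda+iy_k)\to F(\lambda)$ locally uniformly away from the zeros of
$\sinh(p+q)\lambda$. By Hurwitz's theorem every point of $\Sigma$ is a
limit of values of $F$ at critical points tending to infinity. The
equations $F=\omega$, $F'=0$ leave finitely many possibilities for the pair
$(e^{(p-q)\lambda},e^{(p+q)\lambda})$, and this pair determines $\lambda$.
Hence $\Sigma$ has no isolated points. The sets
\[
 F\bigl(\{s:\ |s|>k,\ |F'(s)|<e^{-|s|^2}\}\bigr),\qquad k=1,2,\dots,
\]
are open, and each contains a dense subset of $\Sigma$. By Baire's theorem
they have uncountably many common points $\omega$. For the regular values
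$\gamma=-1/\omega$ obtained in this way, the terms \eqref{ratio} are
unbounded for every $x>0$.

\end{document}
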